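# A short proof of the Amoroso–Plessis equidistribution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amoroso and Plessis proved that a large finite set of algebraic numbers of small mean height, not necessarily Galois stable, is equidistributed near the unit circle on average over its conjugates. Their proof uses the absolute Siegel lemma and the Erdős–Turán theorem. We give a short proof from the product formula and the power series of the logarithm. It also moves the supremum over sectors inside the average, and it improves the exponent 1/3 to the optimal exponent 1/2, up to a logarithmic factor.

## 1. Introduction

View $\overline{\mathbb Q}$ inside $\mathbb C$, and let $h$ be the absolute logarithmic Weil height. Let $S=\{\alpha_1,\dots,\alpha_n\}\subset\overline{\mathbb Q}^*$ have $n\ge1$ elements, and put
$$
\bar h=\frac1n\sum_{j=1}^n h(\alpha_j),\qquad \eta=\bar h+\frac{\log(2n)}{n}.
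$$
We write $\mathbb E$ for the mean over all embeddings $\sigma\colon K\hookrightarrow\mathbb C$ of a number field $K\supset S$. The means below do not depend on the choice of $K$.

For $r>1$ let $\mathcal A_r=\{z:1/r\le|z|\le r\}$. An *arc* is a connected subset $I$ of $\mathbb R/2\pi\mathbb Z$, and $|I|$ is its length. The angular discrepancy of $\sigma S$ is
$$
D=D(\sigma)=\sup_{I\text{ arc}}\left|\frac{\#\{j:\arg\sigma\alpha_j\in I\}}{n}-\frac{|I|}{2\pi}\right|.
$$

**Theorem A.** *For every such $S$ and every $r>1$,*
$$
\mathbb E\,\frac{|\sigma S\setminus\mathcal A_r|}{n}\le\frac{2\bar h}{\log r},\tag{1}
$$
$$
\mathbb E\,D^2\le 4\eta\bigl(1+\log(1+1/\eta)\bigr).\tag{2}
$$
*In particular,*
$$
\mathbb E\,D\le4\eta^{1/3}.\tag{3}
$$

### Previous results

Amoroso and Plessis [AP, Theorem 1.2] proved (1). They also proved that the mean discrepancy in each *fixed* sector is at most $24\eta^{1/3}$. From these bounds they deduced a version for test functions [AP, Theorem 1.5]. These are the best bounds I know of for arbitrary finite sets.

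The Galois-stable case goes back to Mignotte [M], and its qualitative form is Bilu's theorem [B]. There are two established methods.

* **Auxiliary polynomials.** Following Mignotte, [AP] constructs a polynomial of small height vanishing on $S$ and applies the Erdős–Turán theorem [ET] to its conjugates. The construction needs the absolute Siegel lemma, which is derived from deep results of Zhang. For Galois orbits, Petsche [Pe] and Carneiro and Das [CD] combine the Bombieri–Vaaler Siegel lemma with Fourier analysis.

* **Potential theory.** Favre and Rivera-Letelier [FR] and Pritsker [Pr] regularise the counting measure, estimate its energy relative to the equilibrium measure, and pair it with test functions of finite Dirichlet integral. For Galois-stable sets and sufficiently regular test functions this gives the exponent 1/2; see also [BM, CD]. Doyle, Fili and Tobin [DFT, Theorem 3.17] use potential theory to obtain qualitative equidistribution without Galois stability.

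### What is new

The main contribution is the proof in Section 2. It needs no auxiliary polynomial, no discrepancy theorem and no result from potential theory. After the points are reflected into the unit disc, a one-line inequality, (6) below, turns the product formula into a bound for their power sums. Those power sums are exactly the Fourier coefficients of a smoothing of the angular distribution.

The result is also stronger than [AP, Theorem 1.2]. The sector may depend on $\sigma$, the constant 24 becomes 4, and the rate $\eta^{1/3}$ becomes $\sqrt{\eta\log(1/\eta)}$ as $\eta\to0$. Section 3 deduces a stronger form of [AP, Theorem 1.5]. Section 4 shows that the exponent 1/2 is optimal.

Several of the underlying ideas are classical. Bounding an energy through the discriminant is the starting point of [B, FR, Pr]. Bounding discrepancy by energy goes back to Kleiner (see [AB, Chapter 5]), and I make no priority claim for the rate in the Galois-stable case. Inequality (6) is a relative of Schur's observation, used in [ET], on moving zeros radially to the unit circle. Smoothing a measure and enlarging the arc is a standard device in discrepancy theory.

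## 2. Proof of Theorem A

Write
$$
z_j=\sigma\alpha_j=e^{x_j+i\theta_j},\qquad t=\frac1n\sum_{j=1}^n|x_j|,
$$
with $x_j\in\mathbb R$ and $\theta_j\in[0,2\pi)$. All these quantities depend on $\sigma$.

### Step 1. The product formula

Put
$$
[z,z']=\frac{|z-z'|}{\max(1,|z|)\max(1,|z'|)},
$$
and define $[\cdot,\cdot]_v$ in the same way at each place $v$ of $K$. Let $d_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$, so that $h(\alpha)=\sum_v d_v\log\max(1,|\alpha|_v)$. For distinct $\alpha,\beta\in K^*$, the product formula gives
$$
\sum_v d_v\bigl|\log|\alpha|_v\bigr|=2h(\alpha),\qquad
\sum_v d_v\log\frac1{[\alpha,\beta]_v}=h(\alpha)+h(\beta).
$$
In both sums the terms at finite places are nonnegative; for the second sum this is the ultrametric inequality. Dropping these terms gives
$$
\mathbb E\,t\le2\bar h,\qquad
\mathbb E\log\frac1{[z_j,z_m]}\le h(\alpha_j)+h(\alpha_m)\quad(j\ne m).\tag{4}
$$
Since $|\sigma S\setminus\mathcal A_r|/n\le t/\log r$, this proves (1).

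### Step 2. Power sums

Reflect the points into the closed unit disc by setting $w_j=e^{-|x_j|+i\theta_j}$. Put
$$
p_k=\frac1n\sum_{j=1}^n w_j^k,\qquad \rho=e^{-\eta},\qquad
\ell=\sum_{k\ge1}\frac{\rho^k}{k}=\log\frac1{1-\rho}\le\log(1+1/\eta).
$$
The power series of the logarithm gives
$$
Q:=\sum_{k\ge1}\frac{\rho^k|p_k|^2}{k}
=\frac1{n^2}\sum_{j,m}\log\frac1{|1-\rho w_j\overline{w_m}|}.\tag{5}
$$
Each term with $j=m$ is at most $\ell$. For $j\ne m$, put $u=|x_j|+|x_m|$ and $\phi=\theta_j-\theta_m$. By the law of cosines,
$$
[z_j,z_m]^2=2e^{-u}\bigl(\cosh(x_j-x_m)-\cos\phi\bigr)
\le2e^{-u}\bigl(\cosh(u+\eta)-\cos\phi\bigr)
=e^{\eta}\,|1-\rho w_j\overline{w_m}|^2.\tag{6}
$$
By (4), the term $(j,m)$ in (5) therefore has mean at most $h(\alpha_j)+h(\alpha_m)+\eta/2$. Also $\eta\ge1/(2n)$, so $\ell\le\log(1+2n)\le2\log(2n)$. Hence
$$
\mathbb E\,Q\le2\bar h+\frac\eta2+\frac\ell n\le\frac52\,\eta.\tag{7}
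$$

### Step 3. Smoothing

Fix $\sigma$. Let $X$ be a Cauchy random variable, with density $1/(\pi(1+x^2))$. Its characteristic function is $e^{-|\xi|}$, and $\Pr(|X|>y)\le2/(\pi y)$ for $y>0$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of $X$. On $\mathbb R/2\pi\mathbb Z$, let $\mu$ be the law of $\theta_J$, and let $\nu$ be the law of
$$
\theta_J+(|x_J|+\eta)X.
$$
For $k\ge1$ we have $\int e^{ik\theta}\,d\nu=\rho^kp_k$. Thus $\nu$ has density
$$
\frac1{2\pi}\Bigl(1+2\operatorname{Re}\sum_{k\ge1}\rho^kp_ke^{-ik\theta}\Bigr).
$$
Integrating over an arc $I'$ and applying Cauchy–Schwarz, we get
$$
\nu(I')-\frac{|I'|}{2\pi}\le\frac2\pi\sum_{k\ge1}\frac{\rho^k|p_k|}{k}\le\frac2\pi\sqrt{\ell Q}.
$$

Given an arc $I$, take $I'$ to be its closed $\delta$-neighbourhood, an arc of length at most $|I|+2\delta$. The displacement $(|x_J|+\eta)|X|$ exceeds $\delta$ with probability at most $2(t+\eta)/(\pi\delta)$. Therefore
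$$
\mu(I)\le\nu(I')+\frac{2(t+\eta)}{\pi\delta}
\le\frac{|I|}{2\pi}+\frac2\pi\sqrt{\ell Q}+\frac\delta\pi+\frac{2(t+\eta)}{\pi\delta}.
$$
Choose $\delta=\sqrt{2(t+\eta)}$. Applying the same inequality to the complementary arc gives the matching lower bound for $\mu(I)$. Hence
$$
D\le\frac2\pi\Bigl(\sqrt{\ell Q}+\sqrt{2(t+\eta)}\Bigr).
$$
By Cauchy–Schwarz, (4) and (7),
$$
\mathbb E\,D^2\le\frac4{\pi^2}(1+\ell)\,\mathbb E(Q+2t+2\eta)\le\frac{34}{\pi^2}(1+\ell)\,\eta.
$$
Since $34<4\pi^2$, this proves (2).

Finally, (3) is trivial for $\eta>1$, because $D\le1$. For $\eta\le1$ we have
$$
1+\log(1+1/\eta)\le3\bigl(1+\log\eta^{-1/3}\bigr)\le3\eta^{-1/3},
$$
so $(\mathbb E D)^2\le\mathbb E D^2\le12\eta^{2/3}$. This proves (3). ∎

## 3. Test functions

Let $\lambda$ be the Haar probability measure on the unit circle. Let $r>1$, and let $f\colon\mathbb C^*\to\mathbb C$ be Lipschitz on $\mathcal A_r$ with constant $\kappa$. Nothing is assumed about $f$ outside $\mathcal A_r$.

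Let $M=\sup_{\mathcal A_r}|f|$. Let $M'$ be the maximum of $|f|$ over the conjugates of elements of $S$ that lie outside $\mathcal A_r$, with $M'=0$ if there are none. For $N\ge1$ and $c>0$ put
$$
\mathcal E_\sigma(f)=\left|\frac1n\sum_{j=1}^n f(\sigma\alpha_j)-\int f\,d\lambda\right|,
$$
$$
\mathcal B(c)=\frac{2\pi r\kappa}{N}+c\left((M'+M)\frac{2\bar h}{\log r}+12NM\eta^{1/3}\right).
$$

**Theorem B.**

1. *For all $r,N,f$ as above, $\mathbb E\,\mathcal E_\sigma(f)\le\mathcal B(1)$.*
2. *Let $L$ be a number field and $0<\varepsilon<1$. There is a set $\Lambda$ of at least $(1-\varepsilon)[L(S):L]$ $L$-embeddings $L(S)\hookrightarrow\mathbb C$ such that*
$$
\mathcal E_\sigma(f)\le\mathcal B\bigl(2[L:\mathbb Q]/\varepsilon\bigr)
$$
*for all $\sigma\in\Lambda$ and all $r,N,f$ as above.*

This contains [AP, Theorem 1.5]. That theorem has $4\pi$ in place of $2\pi$ and $M'+2M$ in place of $M'+M$. In place of $12N$ it has $48N$ in part 1 and $48N^2$ in part 2. Its set $\Lambda$ also depends on $r$ and $N$.

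*Proof.* Put $z_j'=z_j$ if $z_j\in\mathcal A_r$, and $z_j'=e^{i\theta_j}$ otherwise. Replacing each $z_j$ by $z_j'$ changes $\frac1n\sum f(z_j)$ by at most $(M'+M)t/\log r$. It remains to bound
$$
\mathcal E'=\left|\frac1n\sum_j f(z_j')-\int f\,d\lambda\right|.
$$
The function $g(\theta)=f(e^{i\theta})$ is $\kappa$-Lipschitz. Integration by parts, as in Koksma's inequality, gives
$$
\left|\frac1n\sum_j g(\theta_j)-\int f\,d\lambda\right|
=\left|\int_0^{2\pi}g'(\theta)\Bigl(\mu([0,\theta])-\frac\theta{2\pi}\Bigr)d\theta\right|
\le2\pi\kappa D.
$$
Since $|z_j'-e^{i\theta_j}|\le r|x_j|$, we get $\mathcal E'\le2\pi r\kappa(t+D)$. Trivially $\mathcal E'\le2M$ as well.

Put $b=\min(1,t+D)$. Use the first bound on $\mathcal E'$ when $t+D\le1/N$. Otherwise $Nb\ge1$, and we use the second. In both cases
$$
\mathcal E_\sigma(f)\le\frac{2\pi r\kappa}N+(M'+M)\frac t{\log r}+2NMb.\tag{8}
$$
By (3) and (4),
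$$
\mathbb E\,t\le2\bar h,\qquad \mathbb E\,b\le\min(1,2\eta)+4\eta^{1/3}\le6\eta^{1/3}.
$$
Averaging (8) proves part 1.

For part 2, take $K=L(S)$ and $c=2[L:\mathbb Q]/\varepsilon$. The $L$-embeddings form a proportion $1/[L:\mathbb Q]$ of all embeddings of $K$. So the mean of a nonnegative function over the $L$-embeddings is at most $[L:\mathbb Q]$ times its overall mean. By Markov's inequality, each of the conditions
$$
t\le2c\bar h,\qquad b\le6c\eta^{1/3}
$$
fails for at most a proportion $\varepsilon/2$ of the $L$-embeddings. (If $\bar h=0$, then $t=0$ for every $\sigma$.) Let $\Lambda$ consist of the $L$-embeddings satisfying both conditions, and apply (8). ∎

**Remark.** The term $r|x_j|$ accounts for the radial variation of $f$ inside $\mathcal A_r$. Lemma 3.1 of the arXiv version of [AP] omits this variation, and it fails for $f(z)=|z|-1$, equally spaced points on $|z|=r$, and a thin sector. Theorem B shows that the statement of [AP, Theorem 1.5] is unaffected.

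## 4. The exponent 1/2 is optimal

Let $q_1,\dots,q_n$ be distinct odd primes, and let $\alpha_j=e^{2\pi i/q_j}$. Then $\bar h=0$ and $\eta=\log(2n)/n$.

The Galois group of $\mathbb Q(S)/\mathbb Q$ is $\prod_j(\mathbb Z/q_j\mathbb Z)^*$. So for uniformly chosen $\sigma$, the events $\operatorname{Im}\sigma\alpha_j>0$ are independent, and each has probability $1/2$. Thus
$$
Y=\frac{\#\{j:\operatorname{Im}\sigma\alpha_j>0\}}n-\frac12
$$
is $1/(2n)$ times a sum of $n$ independent uniform signs. It satisfies $\mathbb EY^2=1/(4n)$ and $\mathbb EY^4\le3(\mathbb EY^2)^2$. Hölder's inequality gives
$$
\mathbb E|Y|\ge\frac{(\mathbb EY^2)^{3/2}}{(\mathbb EY^4)^{1/2}}\ge\frac1{\sqrt{12n}}.
$$
Hence no bound of the form $C\eta^\gamma$ with $\gamma>1/2$ holds, even for one fixed sector. I do not claim that the logarithmic factor in (2) is necessary.
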